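\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pbar}{\overline{p}}
\newcommand{\pund}{\underline{p}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\Tund}{\underline{T}}

\title{Timestamps and the Minimum Principle:\\ A Short Proof of Equilibrium Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolb and Zhou (2026) show that when evidence about a Markov state carries a
timestamp, their disclosure game has exactly one equilibrium: good evidence comes
out at once and bad evidence after a deterministic wait. We give a short,
self-contained proof. After beliefs are detrended, a static disclosure threshold
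bounds the value of silence from below at every date. Any slack in this bound
would let the sender earn more than Bayes' rule allows. The same detrending
shortens the proofs of their two theorems without timestamps, and it yields the
purging phase in closed form.
\end{abstract}

\section{Introduction}

An unfavorable audit does less harm as it ages, provided that its date can be
verified. A firm holding such a report must decide how long to sit on it. The
answer depends on what the market infers from silence, which in turn depends on
how long reports of every other date are withheld.

\citet{KZ} study this problem for a sender who receives one piece of evidence about
a state that switches between good and bad. Their central result, Theorem 1, is
that with timestamps the equilibrium is unique. Good evidence is never withheld,
and the delay for bad evidence solves a scalar equation. The hard part is
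uniqueness, because an arbitrary mixed strategy can generate a no-disclosure belief
that jumps and crosses the post-disclosure beliefs many times. Their proof uses
eight lemmas and a corollary. It establishes in turn that good evidence is
disclosed immediately, that the equilibrium belief is continuous, and that it has a
single-crossing property, and then it locates the crossing.

We prove the same theorem, for all parameters and all mixed strategies, without
examining the shape of an unknown belief path. The argument has three steps. First,
at each date the no-disclosure belief is bounded below by a floor that does not
depend on the strategy. Second, there is a unique best response to the floor, and
it generates the floor as its no-disclosure belief. Third, all correctly
anticipated strategies give the sender the same ex ante payoff. If an equilibrium
rewarded silence above the floor, the sender could beat that payoff by using the
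strategy from the second step.

The computations are short because we remove mean reversion from beliefs, so that
each piece of evidence has a constant value. This change of variables is also
useful without timestamps, and we use it to reprove the other two theorems of
\citet{KZ}. The nonlinear system that governs their three-phase equilibrium reduces
to one linear equation, and their burst equilibrium can be built with a period
given by an explicit equation.

Section \ref{sec:model} sets out the model. Section \ref{sec:ts} states the main
theorem, Section \ref{sec:nots} states the two further results, and Section
\ref{sec:disc} discusses the method. Proofs are in the Appendix. The main theorem
needs only Section \ref{sec:model} and Appendix \ref{app:1}. No result from the
disclosure literature is assumed.

\subsection*{Related literature}

The model, the three theorems, and the equilibrium classes in Section
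\ref{sec:nots} are due to \citet{KZ}, whose proofs are the only earlier ones we
know of.\footnote{Parts of their proofs without timestamps are in an Online
Appendix, which we have not consulted. They report a closed form for a different,
``first in, first out'' equilibrium.} Our floor solves the static threshold
equation of \citet{Dye} and \citet{JK}. That this threshold minimizes the value of
silence is the Minimum Principle of \citet{ADK}; see also \citet{GKS}. After
detrending, the game with timestamps is essentially the benchmark in \citet{ADK}
in which a fixed value is learned at a random date and there is no public news.

Our third step borrows its logic from \citet{DKS}, who characterize equilibrium in
a static test design problem by a minimum principle: since the expected price is
fixed by the prior, a policy with a lower no-disclosure price would be a profitable
deviation. Both ingredients of that step also appear in \citet{KZ}. They derive the
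Minimum Principle from the equilibrium characterization (their Proposition 2), and
they note the invariance of the sender's payoff when discussing welfare (their
Lemma 4). Our contribution is to prove these facts first and obtain the
characterization from them.

\section{Model}\label{sec:model}

Time is continuous. An unobserved Markov chain $\theta_t\in\{0,1\}$ leaves state
$i$ at rate $\lambda_i$, where $\lambda_1>0$, $\lambda_0\ge0$, and
$p_0=\Pr(\theta_0=1)\in(0,1)$. At an independent exponential time $\tau$ with rate
$\mu>0$, the sender privately receives his only piece of evidence, $\theta_\tau$.
It is \emph{good} if $\theta_\tau=1$ and \emph{bad} otherwise. He picks a
disclosure date $\sigma\in[\tau,\infty]$, where $\infty$ means never. Disclosure
shows the receiver $(\theta_\tau,\tau)$ if there are timestamps and $\theta_\tau$
alone if there are not. The sender maximizes $\E\int_0^\infty e^{-rt}\pi_t\,dt$,
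where $r>0$ and $\pi_t$ is the probability the receiver assigns to $\theta_t=1$.

A strategy assigns, measurably, a distribution of disclosure dates on $[t,\infty]$
to each piece of evidence and each date $t$ at which it is still held. Later
distributions are obtained from earlier ones by conditioning when possible. In an
\emph{equilibrium}, every one of these distributions is optimal and beliefs obey
Bayes' rule wherever it applies. Because the sender knows nothing beyond his
evidence, a timestamped disclosure leads to the belief
$\Pr(\theta_t=1\mid\theta_\tau,\tau)$, on or off path. We write $p_t$ for the
belief after silence through date $t$.

\paragraph{Detrended beliefs.}
Let $\Lambda=\lambda_0+\lambda_1$, $p^*=\lambda_0/\Lambda$, and $\rho=r+\Lambda$.
The \emph{score} of a belief $\pi$ held at date $t$ is $e^{\Lambda t}(\pi-p^*)$.
Markov switching leaves scores constant. In particular, the unconditional belief
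and the beliefs given good or bad evidence dated $s\le t$ are
\[
\phi_t=p^*+e^{-\Lambda t}m,\qquad
q^{G,s}_t=p^*+e^{-\Lambda t}v^G_s,\qquad
q^{B,s}_t=p^*+e^{-\Lambda t}v^B_s,
\]
with scores
\[
m=p_0-p^*,\qquad v^G_s=(1-p^*)e^{\Lambda s}>m,\qquad v^B_s=-p^*e^{\Lambda s}<m.
\]
Let $V=e^{\Lambda\tau}(\theta_\tau-p^*)$ be the score of the sender's evidence and
$z_t$ the score of $p_t$. Silence pools the uninformed sender with those who
withhold, so Bayes' rule reads
\begin{equation}\label{eq:bayes}
e^{-\mu t}(m-z_t)+\E\big[(V-z_t)\one_{\{\tau\le t<\sigma\}}\big]=0.
\end{equation}
For any strategy, this linear equation determines $z_t$.

Finally, suppose that disclosing at date $d$ produces the score $v$. Up to a
constant that does not depend on $d$ or $v$, the sender's payoff in date-$0$ units
is
\begin{equation}\label{eq:U}
U(d)=\int_0^d e^{-\rho u}z_u\,du+\int_d^\infty e^{-\rho u}v\,du .
\end{equation}
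A sender who still holds his evidence at $t$ maximizes $U$ over $[t,\infty]$.

\section{Timestamps}\label{sec:ts}

\subsection{Equilibrium characterization}

Fix a date and ask how low the score of silence can be. Adding a type to the silent
pool lowers the pool's average exactly when his score is below that average. The
worst pool therefore consists of the uninformed sender and all informed types below
the resulting average. As time passes, the uninformed sender becomes less likely
and this floor falls, while the score of a piece of evidence stays fixed. A type
who is once above the floor thus remains above it, and he loses nothing from the
irreversibility of disclosure.

Good evidence is above the floor from the start. When bad evidence dated $s$ meets
the floor, the informed types below it are those with more recent bad evidence. The
belief attached to that pool at date $t\ge s$ is
\begin{equation}\label{eq:pdagger}
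p^\dagger_{t,s}=
\frac{e^{-\mu t}\phi_t+\int_s^t\mu e^{-\mu u}(1-\phi_u)\,q^{B,u}_t\,du}
     {e^{-\mu t}+\int_s^t\mu e^{-\mu u}(1-\phi_u)\,du}.
\end{equation}

\begin{theorem}[Kolb and Zhou]\label{thm:1}
The game with timestamps has exactly one equilibrium. At every history, on or off
path, the sender behaves as follows.
\begin{itemize}
\item He discloses good evidence at once.
\item If $\lambda_0=0$, he withholds bad evidence forever.
\item If $\lambda_0>0$, then for each $s\ge0$ the equation
$q^{B,s}_{s+a}=p^\dagger_{s+a,s}$ has exactly one solution $a=a^*(s)$ in
$(0,\infty)$. If at date $t$ he holds bad evidence dated $s$, he discloses it at
$\max\{t,\,s+a^*(s)\}$.
\end{itemize}
\end{theorem}

\subsection{Equilibrium properties}

The proof identifies the equilibrium belief with the floor, so Proposition 2 of
\citet{KZ} requires no separate argument.

\begin{cor}[Minimum Principle]\label{cor:min}
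At no date does any strategy generate a lower no-disclosure belief than the
equilibrium strategy.
\end{cor}

\section{No timestamps}\label{sec:nots}

Without timestamps, a disclosure receives the average score of the types expected
to make it. Off path, we use the \emph{neutral} belief, which averages over all
senders who hold that kind of evidence at that date.

\subsection{Good evidence: the purging phase in closed form}

Suppose that $\lambda_0=0$. Bad evidence is then never disclosed, since it would
send the belief to zero permanently while silence keeps it positive.

\begin{definition}
A three-phase equilibrium is described by dates $0\le\Tund\le\Tbar<\infty$ and a
continuous rate $\kappa_t>0$ on $(\Tund,\Tbar)$. Good evidence is withheld on
$[0,\Tund)$, with neutral off-path beliefs (stockpiling). On $[\Tund,\Tbar)$ its
disclosure date has no atoms from the receiver's viewpoint, and in the interior it
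is disclosed at hazard rate $\kappa_t$ whatever its age (purging). From $\Tbar$ on
it is disclosed at once (transparency).
\end{definition}

Consider the jump in the receiver's belief upon disclosure, multiplied by the
probability that there has been no disclosure so far. The sender turns out to be
indifferent about timing exactly when this product grows at rate $r$, and this
observation solves the purging phase. Let $\pund=r/(r+\lambda_1)$ and
$\pbar=(r+\lambda_1/2)/(r+\lambda_1)$.

\begin{theorem}[Kolb and Zhou]\label{thm:2}
If $\lambda_0=0$, there is exactly one three-phase equilibrium. It has
$0<\Tund<\Tbar$ if $p_0>\pbar$; $0=\Tund<\Tbar$ if $\pund<p_0\le\pbar$; and
$\Tund=\Tbar=0$ if $p_0\le\pund$.
\end{theorem}

The proof gives the following formulas when $p_0>\pund$. Let $q^0_t$ be the neutral
belief when no disclosure is expected. Then $\Tund$ maximizes
$e^{-rt}(q^0_t-\phi_t)$ over $t\ge0$. If $K$ is the maximum value, the belief just
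after a disclosure in the purging phase is
\[
q_t=\frac{p_0e^{-(\lambda_1+\mu)t}+Ke^{rt}}
         {1-\frac{p_0\mu}{\lambda_1+\mu}\big(1-e^{-(\lambda_1+\mu)t}\big)},
\]
and $\Tbar$ is the first date after $\Tund$ at which this expression equals $1$.

\subsection{Bad evidence: the period of the bursts}

Now suppose that $p_0=p^*$, so that $\lambda_0>0$. If all withheld evidence is
released at some date, silence restores the prior and the game starts over. If bad
evidence has been accumulating for a time $t$, disclosing it yields the belief
$p^*(1-Q_t)$, where
\[
Q_t=\E\big[e^{-\Lambda(t-\tau)}\mid\tau\le t\big]
   =\frac{\int_0^te^{(\mu-\Lambda)a}\,da}{\int_0^te^{\mu a}\,da}.
\]
As a weighted average of $e^{-\Lambda a}$ over $[0,t]$, $Q_t$ decreases strictly
from $1$ to $0$. Let $\beta=(1-p^*)\mu$, and define $\Delta>0$ by
$Q_\Delta=\beta/(r+\beta)$.

\begin{theorem}[Kolb and Zhou]\label{thm:3}
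If $p_0=p^*$ and $r$ is large enough, the following is an equilibrium with neutral
off-path beliefs: good evidence is disclosed at once, and bad evidence at the next
multiple of $\Delta$.\footnote{Precisely, bad evidence held at $t$ is disclosed at
the first positive multiple of $\Delta$ in $[t,\infty)$. \citet{KZ} assert the
existence of some period, and their proof uses a different one.}
\end{theorem}

\section{Discussion}\label{sec:disc}

The proof of Theorem \ref{thm:1} shows why timestamps deliver uniqueness. The floor
on the value of silence and the invariance of the ex ante payoff hold in both
environments. With timestamps, in addition, the payoff after a disclosure does not
depend on the receiver's conjecture. The floor is then the worst conjecture the
sender can face, and the equilibrium strategy guarantees him
$\int_0^\infty e^{-rt}\phi_t\,dt$ against every conjecture, like an optimal
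strategy in a zero-sum game. Without timestamps, a conjecture that treats silence
more kindly may treat disclosure less kindly, and this argument is unavailable.

\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:1} and Corollary \ref{cor:min}}\label{app:1}

Define
\[
\Phi(t,c)=c+e^{\mu t}\,\E\big[(c-V)^+\one_{\{\tau\le t\}}\big].
\]
Since $V$ is bounded on $\{\tau\le t\}$, the map $\Phi(t,\cdot)$ is a continuous,
strictly increasing bijection of $\mathbb R$. The \emph{floor} $c_t$ is the
solution of $\Phi(t,c_t)=m$.

\begin{lemma}[The floor]\label{lem:floor}
Every strategy generates $z_t\ge c_t$. Equality holds if the informed types who are
silent through $t$ are exactly those with $V<c_t$.
\end{lemma}

\begin{proof}
By \eqref{eq:bayes},
$m=z_t+e^{\mu t}\,\E[(z_t-V)\one_{\{\tau\le t<\sigma\}}]\le\Phi(t,z_t)$, so
$z_t\ge c_t$. Under the stated condition, the equation $\Phi(t,c_t)=m$ says that
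$c_t$ solves \eqref{eq:bayes}.
\end{proof}

\begin{lemma}[Crossing the floor]\label{lem:cross}
For evidence dated $s$ with score $v$, there is a date $D\in[s,\infty]$ such that,
for $t\ge s$, we have $v<c_t$ if and only if $t<D$, and $v>c_t$ if $t>D$. For good
evidence, $D=s$. For bad evidence, $D=\infty$ if $\lambda_0=0$; otherwise $D$ is
the unique $t\in(s,\infty)$ with $q^{B,s}_t=p^\dagger_{t,s}$.
\end{lemma}

\begin{proof}
The sign of $v-c_t$ is that of $\Phi(t,v)-m$. For good evidence,
$\Phi(t,v)\ge v>m$. For bad evidence, only later bad evidence can have a lower
score, so
\[
\Phi(t,v)=v+p^*e^{\mu t}\int_s^t\mu e^{-\mu u}(1-\phi_u)
          \big(e^{\Lambda u}-e^{\Lambda s}\big)\,du .
\]
At $t=s$ this equals $v<m$. If $\lambda_0=0$, then $p^*=0$ and it is constant in
$t$. If $\lambda_0>0$, it is continuous, strictly increasing, and unbounded in $t$,
so it crosses $m$ at a single date $D\in(s,\infty)$. Converting scores back to
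beliefs gives
\[
e^{-(\mu+\Lambda)t}\big(m-\Phi(t,v)\big)
=e^{-\mu t}\big(\phi_t-q^{B,s}_t\big)
+\int_s^t\mu e^{-\mu u}(1-\phi_u)\big(q^{B,u}_t-q^{B,s}_t\big)\,du ,
\]
which by \eqref{eq:pdagger} vanishes if and only if $p^\dagger_{t,s}=q^{B,s}_t$.
\end{proof}

\paragraph{Existence.}
Let $\sigma^*$ be the strategy under which evidence held at $t$ is disclosed at
$\max\{t,D\}$. This is the strategy in the theorem. By the two lemmas, it generates
$z=c$. Against $z=c$, the payoff \eqref{eq:U} is
$U(d)=v/\rho+\int_0^de^{-\rho u}(c_u-v)\,du$, which by Lemma \ref{lem:cross}
increases strictly on $[s,D]$ and decreases strictly on $[D,\infty]$. Hence
$\sigma^*$ is the \emph{unique} best response to $c$ at every history. In
particular, it is an equilibrium.

\paragraph{Uniqueness.}
Let $W(\sigma,z)$ be the sender's ex ante payoff from the strategy $\sigma$ when
silence is scored by the path $z$. If $z$ is generated by $\sigma$, iterated
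expectations give $\E\pi_t=\phi_t$, so
$W(\sigma,z)=\int_0^\infty e^{-rt}\phi_t\,dt$. Any equilibrium $(\sigma,z)$
therefore has $W(\sigma,z)=W(\sigma^*,c)$. No type gains by switching to $\sigma^*$
when his evidence arrives, so averaging over types yields
\begin{align*}
0\ \ge\ W(\sigma^*,z)-W(\sigma,z)
 &=W(\sigma^*,z)-W(\sigma^*,c)\\
 &=\int_0^\infty e^{-\rho t}\Pr(\sigma^*>t)\,(z_t-c_t)\,dt .
\end{align*}
The last equality holds because beliefs after a timestamped disclosure do not
depend on the conjectured strategy. Now $\Pr(\sigma^*>t)\ge e^{-\mu t}>0$, and
$z\ge c$ by Lemma \ref{lem:floor}. Thus $z=c$ almost everywhere. Since $z$ enters
\eqref{eq:U} only through integrals, every type at every history faces the same
payoff function as against $c$, and so must follow $\sigma^*$. Bayes' rule then
fixes the beliefs, with $z_t=c_t$ for all $t$. This proves the theorem, and the
corollary is now Lemma \ref{lem:floor}. \qed

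\subsection{Proof of Theorem \ref{thm:2}}

\subsubsection{Laws of motion}

Write $\lambda=\lambda_1$. Here $m=p_0$, bad evidence has score $0$, and good
evidence dated $t$ has score $e^{\lambda t}$ and arrival density
$g_t=p_0\mu e^{-(\lambda+\mu)t}$. Let $n_t=1-\int_0^tg_s\,ds>0$. Let $A_t$ be the
unconditional probability that good evidence is being withheld at $t$, so that
silence has probability $N=n+A$. Let $y_t$ be the score produced by disclosing good
evidence at $t$, with $y_0=1$.

For a three-phase strategy, set $\kappa=0$ before $\Tund$. On $(0,\Tbar)$, $y_t$ is
the mean score of the withheld good evidence, so $1<y_t<e^{\lambda t}$. As there
are no atoms, $A$, $y$, and $z$ are continuous on $[0,\Tbar)$. For
$t\in(0,\Tbar)$ other than $\Tund$,
\begin{equation}\label{eq:stocks}
\dot A=g-\kappa A,\qquad \tfrac{d}{dt}(Ay)=ge^{\lambda t}-\kappa Ay .
\end{equation}
Hence $A\dot y=h$, where $h:=g(e^{\lambda t}-y)$. It follows that $\dot y$ is
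positive and continuous on $(0,\Tbar)$, including at $\Tund$. Bayes' rule gives
$Nz=p_0e^{-\mu t}+Ay$, and therefore
\begin{equation}\label{eq:w}
w:=N(y-z)=ny-p_0e^{-\mu t},\qquad \dot w=n\dot y+h=N\dot y .
\end{equation}
By \eqref{eq:U} with $v=y_d$, the derivative $U'$ has the sign of
\[
I:=\dot y-\rho(y-z),
\]
which equals $(\dot w-\rho w)/N$ on $(0,\Tbar)$. Indifference on an interval thus
means that $w=Ke^{\rho t}$ there for a constant $K$. The paths of $y$ under
stockpiling and under indifference are, respectively,
\[
y^0_t=\frac{\int_0^tg_se^{\lambda s}\,ds}{\int_0^tg_s\,ds}
\qquad\text{and}\qquad
\hat y_t=\frac{p_0e^{-\mu t}+Ke^{\rho t}}{n_t}.
\]
Under transparency, $y_t=e^{\lambda t}$, so that
\begin{equation}\label{eq:transp}
I_t=\rho e^{\lambda t}(p_t-\pund),\qquad\text{where }
p_t=p_0e^{-(\lambda+\mu)t}/n_t\text{ is decreasing.}
\end{equation}

One auxiliary function controls both $y^0$ and $\hat y$. For any smooth $y$, define
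$h$ as above and let\footnote{In the purging phase, $e^{-\lambda t}L$ is the
function $A(p,q)$ that \citet{KZ} use to sign $\kappa$.}
\[
L=2\dot y-\lambda e^{\lambda t}+(\rho+\lambda+\mu)(e^{\lambda t}-y).
\]
Differentiation gives $\dot h-\rho h=g(\dot y-L)$. The path $y^0$ satisfies
$(1-n)\dot y=h$, and $\hat y$ satisfies $n\dot y+h=\rho Ke^{\rho t}$. Applying
$\frac{d}{dt}-\rho$ to these two equations yields
\begin{equation}\label{eq:second}
(1-n)(\ddot y-\rho\dot y)=-gL\ \text{ along }y^0,\qquad
n(\ddot y-\rho\dot y)=gL\ \text{ along }\hat y .
\end{equation}
Also,
$\dot L=2(\ddot y-\rho\dot y)+(r-\mu)\dot y+(\rho+\mu)\lambda e^{\lambda t}$. If
$L\le0$ and $y\le e^{\lambda t}$, then $\dot y\le\lambda e^{\lambda t}/2$.
Consequently,
\begin{equation}\label{eq:barrier}
L\le0,\quad y\le e^{\lambda t},\quad \dot y>0
\qquad\Longrightarrow\qquad \dot L>2(\ddot y-\rho\dot y).
\end{equation}

\begin{lemma}\label{lem:I0}
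The incentive to wait under stockpiling, $I^0=\dot y^0-\rho(y^0-p_0)$, decreases
strictly from $\rho(p_0-\pbar)$ to a negative limit. Along $y^0$, $L_t>0$ for all
$t>0$.
\end{lemma}

\begin{proof}
The path $y^0$ is smooth on $[0,\infty)$, with $y^0_0=1$ and
$\dot y^0_0=\lambda/2$. This gives the value of $I^0_0$ and shows that $L_0=0$. By
\eqref{eq:second} and \eqref{eq:barrier}, $\dot L_t>0$ whenever $t>0$ and
$L_t\le0$. If there were such a $t$, then $L$ would attain a negative minimum over
$[0,t]$ at an interior point, where $\dot L=0$, a contradiction. So $L>0$, and
$\dot I^0=\ddot y^0-\rho\dot y^0<0$ by \eqref{eq:second}. Finally,
$y^0_t\to1+\lambda/\mu>p_0$ and $\dot y^0_t\to0$ as $t\to\infty$.
\end{proof}

\subsubsection{Uniqueness}

Take a three-phase equilibrium. If $\Tbar=0$, then $U$ is nonincreasing, and
\eqref{eq:transp} gives $p_0\le\pund$.

Suppose that $\Tbar>0$. In the purging phase, $U$ is continuous and the sender
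mixes with full support, so $U$ is constant. Whether he mixes in this way or, when
$\Tund=\Tbar$, releases the whole stock at $\Tbar$, he obtains $U(\Tbar-)$. Waiting
until just after $\Tbar$ must not pay, so $y_{\Tbar-}=e^{\lambda\Tbar}$. Since
$y^0_t<e^{\lambda t}$ for $t>0$, we have $\Tund<\Tbar$. In the purging phase, then,
$y=\hat y$, and continuity of $w$ requires
\begin{equation}\label{eq:K}
K=e^{-\rho\Tund}\big(y^0_{\Tund}-p_0\big)>0 .
\end{equation}
The date $\Tbar$ is the first one after $\Tund$ with $\hat y_t=e^{\lambda t}$.
Using $\kappa A=-\dot N$, \eqref{eq:w}, and \eqref{eq:second}, we obtain
\begin{equation}\label{eq:kappa}
A=\frac{h}{\dot y},\qquad N=n+A=\frac{\rho Ke^{\rho t}}{\dot y},\qquad
\kappa=-\frac{\dot N}{A}=\frac{NL}{n\,(e^{\lambda t}-y)} .
\end{equation}
Thus $\Tund$ determines the equilibrium.

If $\Tund>0$, continuity of $I$ gives $I^0_{\Tund}=0$. By Lemma \ref{lem:I0}, this
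determines $\Tund$ and requires $p_0>\pbar$. If $\Tund=0<\Tbar$, then $K=1-p_0$ and
$\dot y_0=\rho K$, and $\kappa>0$ implies $L>0$ on $(0,\Tbar)$. Hence
$L_0=2\rho K-\lambda\ge0$. By \eqref{eq:second}, we also have
$\dot y_t\ge\rho Ke^{\rho t}$, which is compatible with $y_t<e^{\lambda t}$ only if
$\rho K<\lambda$. The two bounds on $K$ say that $\pund<p_0\le\pbar$. The three
cases require disjoint ranges of $p_0$, so there is at most one three-phase
equilibrium, and it has the stated form.

\subsubsection{Existence}

If $p_0\le\pund$, permanent transparency is an equilibrium by \eqref{eq:transp}.
Suppose that $p_0>\pund$. Let $\Tund$ be the zero of $I^0$ if $p_0>\pbar$, and let
$\Tund=0$ otherwise. Define $K$ by \eqref{eq:K}, and put $y=y^0$ before $\Tund$ and
$y=\hat y$ afterward. We claim that just after $\Tund$,
\begin{equation}\label{eq:three}
y<e^{\lambda t},\qquad \dot y>0,\qquad L>0 .
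\end{equation}
If $\Tund>0$, the two paths have the same value at $\Tund$ by \eqref{eq:K}. They
have the same slope because $I^0_{\Tund}=0$ means $\dot w=\rho w$ there. So Lemma
\ref{lem:I0} gives \eqref{eq:three}. If $\Tund=0$, then $y_0=1$ and
$\dot y_0=\rho K\in[\lambda/2,\lambda)$, so $L_0\ge0$. When $L_0=0$,
\eqref{eq:second} and \eqref{eq:barrier} give $\dot L_0>0$. Again \eqref{eq:three}
follows.

Since $\hat y_t\ge Ke^{\rho t}$ and $\rho>\lambda$, there is a first date
$\Tbar>\Tund$ with $\hat y_t=e^{\lambda t}$. The inequalities \eqref{eq:three} hold
on all of $(\Tund,\Tbar)$. Indeed, by \eqref{eq:second}, $e^{-\rho t}\dot y$
increases while $L>0$. At a first zero of $L$ we would therefore have $\dot y>0$
and $\ddot y=\rho\dot y$, so $\dot L>0$ by \eqref{eq:barrier}, which is impossible.

Now define $A$, $N$, and $\kappa$ on $(\Tund,\Tbar)$ by \eqref{eq:kappa}. They are
positive and continuous. The relations $\dot N=-\kappa A$ and $A\dot y=h$ show that
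$A$ and $Ay$ solve \eqref{eq:stocks}, and at $\Tund$ they start from the
stockpiling values, which are zero if $\Tund=0$. They are therefore the stocks that
$\kappa$ generates: as $\kappa>0$, the gap between two solutions of either equation
in \eqref{eq:stocks} cannot grow, even if $\kappa$ is unbounded near $0$. Moreover,
$A_t\to0$ as $t\uparrow\Tbar$. Switching to transparency at $\Tbar$ thus keeps $y$,
$z$, and $U$ continuous.

It remains to check incentives. We have $I>0$ before $\Tund$ and $I=0$ on
$(\Tund,\Tbar)$. Since $y$ meets $e^{\lambda t}$ from below,
$\dot y_{\Tbar-}\ge\lambda e^{\lambda\Tbar}=\dot y_{\Tbar+}$, and so
$I_{\Tbar+}\le0$. By \eqref{eq:transp}, $I\le0$ from then on. Hence $U$ rises on
$[0,\Tund]$, is constant on $[\Tund,\Tbar]$, and falls on $[\Tbar,\infty]$, so the
strategy is optimal at every history. \qed

\subsection{Proof of Theorem \ref{thm:3}}

Only bad evidence is withheld, so $z\le m=0$. The payoff from disclosing good
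evidence at $d$ is $\int_0^de^{-\rho u}z_u\,du+(1-p^*)e^{-rd}/\rho$, which is
decreasing in $d$. Immediate disclosure of good evidence is therefore optimal.

For bad evidence we check the two constraints identified by \citet{KZ}: the payoff
rises with the disclosure date within each cycle $(k\Delta,(k+1)\Delta]$, and each
burst is at least as good as the following one. These suffice, because the payoff
from never disclosing is the limit of the payoffs from late disclosure.

Reset the clock to $0$ at the start of a cycle. Let $x_t=1-e^{-\mu t}$ and
$N_t=(1-p^*)x_t+e^{-\mu t}$. Disclosure at $t\in(0,\Delta]$ has score $-p^*Y_t$,
and silence at $t<\Delta$ has score $-p^*Z_t$, where
\[
Y_t=e^{\Lambda t}Q_t,\qquad Z_t=(1-p^*)x_tY_t/N_t\le Y_t .
\]
By \eqref{eq:U}, $U=-p^*J/\rho$, where
$J(d)=\rho\int_0^de^{-\rho u}Z_u\,du+e^{-\rho d}Y_d$ is the cost of disclosing at
$d$. In the first cycle this formula also covers $d=0$.

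\paragraph{Waiting within a cycle.}
We have $\dot Q+\Lambda Q=\mu e^{-\mu t}(1-Q)/x$ and $Y-Z=e^{-\mu t}Y/N$.
Substituting into $J'=e^{-\rho t}\big(\dot Y-\rho(Y-Z)\big)$ gives
\[
Ne^{(r+\mu)t}J'=\frac{\mu N(1-Q)}{x}-\rho Q=\beta(1-Q)-rQ+\dot Q .
\]
On $(0,\Delta]$ we have $Q\ge\beta/(r+\beta)$ and $\dot Q<0$, so $J$ is decreasing.

\paragraph{Joining a burst.}
Disclosing in the burst that opens the cycle costs $Q_\Delta$, whereas waiting for
the next one costs $J(\Delta)$. Since $Y_\Delta\ge Z_\Delta$ and $Z_0=0$,
integration by parts gives
\[
J(\Delta)\ge\int_0^\Delta e^{-ru}f_u\,du,\qquad
f_u:=e^{-\Lambda u}\dot Z_u
=\frac{\beta e^{-\mu u}}{N_u}\Big(1+\frac{p^*x_uQ_u}{N_u}\Big)>0 .
\]
The function $f$ does not depend on $r$, and
$f_u=\beta+\beta\mu(2p^*-1)u+O(u^2)$ on $[0,1]$. For large $r$ we have
$\Delta\ge1$, and so
\[
J(\Delta)-Q_\Delta
\ \ge\ \frac{\beta}{r}+\frac{\beta\mu(2p^*-1)}{r^2}-\frac{\beta}{r+\beta}+O(r^{-3})
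\ =\ \frac{\beta\mu p^*}{r^2}+O(r^{-3}).
\]
This is positive once $r$ is large enough. \qed

\end{document}
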